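\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\title{An Averaging Proof of the Eigenvalue Bound\\ for Sum-Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abiad, Khramova and Ravagnani used the spectrum of the sum-rank-metric graph to
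obtain an explicit upper bound on the size of a (possibly nonlinear)
sum-rank-metric code of minimum distance three. We give a short, self-contained
proof of their theorem. The tuples of sum-rank one are partitioned by subspaces
whose sizes are multiples of $q$, and the bound follows by averaging over these
subspaces and computing one inner product in two ways. No graph spectrum has to
be known, and the same lines give a closed formula for all block sizes. We also
show that their bound on the block length of MSRD codes is a case of the
Sphere-Packing bound.
\end{abstract}

\section{Introduction}

A \textit{sum-rank-metric code} is a set of tuples of matrices over a finite
field, where the distance between two tuples is the sum of the ranks of the
blockwise differences. Hamming-metric and rank-metric codes are both special
cases. The analogues of the classical upper bounds on the size of a code were
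worked out by Byrne, Gluesing-Luerssen and Ravagnani~\cite{BGR}.

Abiad, Khramova and Ravagnani~\cite{AKR} improved on these bounds for various
parameters by spectral graph theory. Their main explicit result,
\cite[Theorem~24]{AKR}, concerns codes of minimum distance three, and they
remark that their bounds seem to lack an elementary derivation. The method has
since been carried over to other metrics~\cite{APR}, and numerically stronger
bounds have been obtained by linear and semidefinite
programming~\cite{AGKP,AKPZ}. For the explicit theorem itself, which is restated
and applied in~\cite{AKPZ}, we know of no proof other than the original one.

In this paper we prove the theorem from the definitions, using only orthogonal
projections. The original proof computes the spectrum of a graph and then
searches it for the two eigenvalues on either side of $-1$. Our observation is
that a divisibility property is enough, and that this property is visible from
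the outset. The tuples of sum-rank one are partitioned by subspaces whose sizes
are multiples of the field size, and the operations of averaging over these
subspaces commute. The argument makes no use of the special block sizes assumed
in~\cite{AKR}, so it gives a closed formula for every sum-rank-metric space.

The ideas we combine have earlier sources. Describing a metric by a family of
subspaces goes back to Gabidulin and Simonis~\cite{GS}, and our subspaces are
familiar cliques of the bilinear forms graphs~\cite[Section~9.5]{BCN}. The
decomposition of a function that we use is modelled on the Hoeffding or
Efron--Stein decomposition~\cite{ES}. Exploiting divisibility through a
quadratic with consecutive integer roots is the device of Bose and
Bush~\cite{BB}, which is also standard for partial spreads; see~\cite{Kurz}.
Finally, discarding all but the constant component of a nonnegative quadratic
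form is the principle behind the bounds of Hoffman and Delsarte~\cite{Del}. In
the setting of~\cite[Theorem~24]{AKR}, our quadratic is a shift of the one that
the original proof takes from~\cite{ACF}.

\paragraph{Outline.}
Section~\ref{sec:codes} fixes the notation and states the theorem
of~\cite{AKR}. Sections~\ref{sec:avg} and~\ref{sec:bound} contain the whole
proof. In Section~\ref{sec:comp} we compare the general formula with known
values and recover the eigenvalue bound for arbitrary minimum distance.
Section~\ref{sec:msrd} treats MSRD codes.

\section{Sum-Rank-Metric Codes}\label{sec:codes}

Fix a prime power $q$ and tuples of positive integers $\bfn=(n_1,\dots,n_t)$ and
$\bfm=(m_1,\dots,m_t)$, where $m_1\ge\dots\ge m_t$ and $m_i\ge n_i$ for all $i$.

\begin{definition}
Let $V=\bigoplus_{i=1}^t\F_q^{n_i\times m_i}$. The \textbf{sum-rank} of $X\in V$
is $\srk(X)=\sum_i\rk(X_i)$, and the \textbf{distance} between $X$ and $Y$ is
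$\srk(X-Y)$. A \textbf{code} is a non-empty subset of $V$. We write
$A_q(\bfn,\bfm,d)$ for the maximum size of a code whose distinct elements are at
distance at least $d$.
\end{definition}

\begin{notation}
We put $[k]_q=(q^k-1)/(q-1)$ and
\[
L=\sum_{i=1}^t[n_i]_q,\qquad \delta=\sum_{i=1}^t[n_i]_q\,(q^{m_i}-1).
\]
\end{notation}

\subsection{The Known Bound}

The following is the result we set out to prove.

\begin{theorem}[see {\cite[Theorem 24]{AKR}}]\label{thm:AKR}
Let $\bfn=(n,1,\dots,1)$ and $\bfm=(m,1,\dots,1)$, with $m\ge n\ge1$ and
$m\ge2$. Put $\eps=(t-1)\bmod q$ and $D=(q^m-1)(q^n-1)+(q-1)^2(t-1)$. Then
\begin{equation}\label{eq:AKR}
A_q(\bfn,\bfm,3)\le
\frac{q^{mn+t-1}(q-1)\bigl(D+(q-1)(\eps+1)(\eps+1-q)\bigr)}
     {\bigl(D+\eps(q-1)+1\bigr)\bigl(D+\eps(q-1)-(q-1)^2\bigr)}.
\end{equation}
\end{theorem}

In~\cite{AKR} the left-hand side is written as the $2$-independence number of
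the graph that joins tuples at distance one. This is the same number, because a
tuple has sum-rank at most two exactly when it is a sum of at most two tuples of
sum-rank one.

The proof in~\cite{AKR} has four steps. The graph is factored as a Cartesian
product of a bilinear forms graph and a Hamming graph. The spectra of the
factors are taken from the theory of distance-regular graphs~\cite{BCN}. The two
eigenvalues of the product that surround $-1$ are located. They are then
substituted into the Ratio-Type bound of~\cite{ACF}, which is proved by
eigenvalue interlacing. None of these results is used in our proof.

\section{Averaging over Rank-One Subspaces}\label{sec:avg}

Let $\Lambda$ be the set of pairs $j=(i,\ell)$, where $1\le i\le t$ and $\ell$ is
a one-dimensional subspace of $\F_q^{n_i}$. Thus $|\Lambda|=L$. For $j=(i,\ell)$,
let $W_j\le V$ consist of the tuples that vanish outside block $i$ and whose
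$i$-th matrix has all its columns in $\ell$. Then $|W_j|=q^{m_i}$.

A matrix has rank one exactly when its columns span a one-dimensional subspace.
Hence \emph{the sets $W_j\setminus\{0\}$ partition the tuples of sum-rank one}.
In particular there are $\delta$ such tuples, and the $W_j$ span $V$. For
$J\subseteq\Lambda$ we put $w(J)=\sum_{j\in J}|W_j|$, so that
$w(\Lambda)=\delta+L$.

We give the real functions on $V$ the inner product
$\langle f,g\rangle=\sum_Xf(X)g(X)$ and define
\[
(P_jf)(X)=\frac1{|W_j|}\sum_{Y\in W_j}f(X+Y),
\qquad B=\sum_{j\in\Lambda}|W_j|\,P_j .
\]
By the partition property,
\begin{equation}\label{eq:B}
(Bf)(X)=L\,f(X)+\sum_{\srk(Y)=1}f(X+Y).
\end{equation}

\begin{lemma}\label{lem:split}
Every $f\colon V\to\R$ is a sum of pairwise orthogonal functions $f_J$,
$J\subseteq\Lambda$, such that $Bf_J=w(J)f_J$ and $f_\Lambda$ is the constant
function equal to the mean of $f$.
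\end{lemma}

\begin{proof}
The operator $P_j$ is the orthogonal projection onto the functions that are
constant on the cosets of $W_j$. These projections commute, because translations
do. Expanding $I=\prod_j\bigl(P_j+(I-P_j)\bigr)$ gives $f=\sum_Jf_J$, where
\[
f_J=\prod_{j\in J}P_j\prod_{j\notin J}(I-P_j)\,f .
\]
We have $P_jf_J=f_J$ for $j\in J$ and $P_jf_J=0$ for $j\notin J$. Hence
$Bf_J=w(J)f_J$. If $J\ne K$, then one of $f_J,f_K$ lies in the image of some
$P_j$ and the other in its kernel, so they are orthogonal. Finally,
$\prod_jP_j$ averages over $\sum_jW_j=V$.
\end{proof}

\section{The Bound for Minimum Distance Three}\label{sec:bound}

We prove the bound for arbitrary block sizes, since this takes no extra work.
Theorem~\ref{thm:AKR} will be a special case with $Q=q$.

\begin{theorem}\label{thm:main}
Let $Q\le\delta$ be a positive divisor of $q^{m_t}$, and let
$\eps=(L-1)\bmod Q$. Then
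\begin{equation}\label{eq:main}
A_q(\bfn,\bfm,3)\le
|V|\,\frac{\delta+(\eps+1)(\eps+1-Q)}{(\delta+\eps+1)(\delta+\eps+1-Q)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mC$ be a code whose distinct elements are at distance at least $3$, and
let $f$ be its indicator function. The integers $a=L-1-\eps$ and $b=a+Q$ are
consecutive multiples of $Q$. We compute
\[
S=\langle Bf-af,\;Bf-bf\rangle
\]
in two ways.

The balls of radius one around the codewords are disjoint. So, by~\eqref{eq:B},
$Bf$ equals $L$ on $\mC$, equals $1$ at the $\delta|\mC|$ tuples at distance one
from $\mC$, and vanishes elsewhere. Therefore
\[
S=|\mC|\bigl(\delta+(L-a)(L-b)\bigr)
 =|\mC|\bigl(\delta+(\eps+1)(\eps+1-Q)\bigr).
\]
On the other hand, Lemma~\ref{lem:split} gives
\[
S=\sum_{J\subseteq\Lambda}\bigl(w(J)-a\bigr)\bigl(w(J)-b\bigr)\|f_J\|^2 .
\]
Each $|W_j|$ is a multiple of $Q$, so no $w(J)$ lies strictly between $a$ and
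$b$, and every term is nonnegative. Keeping only the term $J=\Lambda$ yields
\[
S\ge(\delta+\eps+1)(\delta+\eps+1-Q)\,\frac{|\mC|^2}{|V|}.
\]
Both factors in parentheses are positive, as $Q\le\delta$. Comparing with the
first value of $S$ proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AKR}]
Here $|V|=q^{mn+t-1}$, $D=(q-1)\delta$ and $\delta\ge q^m-1\ge q$. Moreover,
$L=[n]_q+t-1\equiv t\pmod q$. Apply Theorem~\ref{thm:main} with $Q=q$, and
multiply the numerator and the denominator by $(q-1)^2$. The result
is~\eqref{eq:AKR} with $D+\eps(q-1)+(q-1)$ in place of the factor
$D+\eps(q-1)+1$. Since $q-1\ge1$, this implies~\eqref{eq:AKR}.
\end{proof}

\begin{remark}
For $q>2$ we have obtained slightly more than the printed
formula~\eqref{eq:AKR}. The sharper form is also what the argument
of~\cite{AKR} yields, and it is the form used there for $n=1$ and $n=2$.
\end{remark}

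\begin{remark}
By~\eqref{eq:B}, the operator $B-LI$ is the adjacency matrix of the
sum-rank-metric graph, and the nonzero $f_J$ are eigenvectors of it. In this
sense the proof is still of Hoffman--Delsarte type. It is shorter because we
never have to ask which $f_J$ are nonzero, and so we never determine the
spectrum.
\end{remark}

\section{Comparisons and Larger Distances}\label{sec:comp}

The remaining sections are not needed for Theorem~\ref{thm:AKR}. They show that
several related results of~\cite{AKR} also have short proofs.

\subsection{The Sphere-Packing Bound and Some Values}

Disjointness of the balls of radius one gives the \textbf{Sphere-Packing bound}
$A_q(\bfn,\bfm,3)\le|V|/(\delta+1)$. The comparison below was made for
particular families in~\cite[Section~5]{AKR} and~\cite[Section~5]{AKPZ}.

\begin{proposition}
The right-hand side of~\eqref{eq:main} is at most $|V|/(\delta+1)$, with
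equality if and only if $L\equiv1\pmod Q$.
\end{proposition}

\begin{proof}
This follows from $0\le\eps<Q$ and the identity
\[
(\delta+\eps+1)(\delta+\eps+1-Q)
=(\delta+1)\bigl(\delta+(\eps+1)(\eps+1-Q)\bigr)+\delta\eps(Q-\eps).\qedhere
\]
\end{proof}

Table~\ref{tab} lists the four improvements highlighted in~\cite[Table~1]{AKR}
and the two entries with $d=3$ in~\cite[Table~3]{AKR}. Four of these six cases
lie outside Theorem~\ref{thm:AKR}. In all six, formula~\eqref{eq:main} returns
the value that was computed there from the spectrum. We claim no numerical
improvement over the Ratio-Type bound.

\begin{table}[ht]
\centering\small
\[
\begin{array}{|cll|ccccc|cc|}
\hline
t&\bfn&\bfm&|V|&\delta&L&Q&\eps&\text{Theorem~\ref{thm:main}}&\text{SP}\\
\hline
2&(2,2)&(2,2)&256&18&6&4&1&11&13\\
4&(2,1,1,1)&(2,2,2,1)&512&16&6&2&1&28&30\\
6&(1,\dots,1)&(2,1,\dots,1)&128&8&6&2&1&12&14\\
8&(1,\dots,1)&(2,1,\dots,1)&512&10&8&2&1&42&46\\
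3&(3,2,1)&(3,2,2)&32768&61&11&4&2&494&528\\
4&(3,1,1,1)&(3,3,2,2)&65536&62&10&4&1&989&1040\\
\hline
\end{array}
\]
\caption{Upper bounds on $A_2(\bfn,\bfm,3)$, rounded down, with $Q=2^{m_t}$.
The last column is the Sphere-Packing bound.}
\label{tab}
\end{table}

\subsection{Arbitrary Minimum Distance}

For general $d$, the eigenvalue bound of~\cite{AKR} is the Ratio-Type bound
of~\cite{ACF} applied to the adjacency matrix $M=B-LI$. Its input is the list of
eigenvalues in~\cite[Proposition~15]{AKR}, which can be written as
\[
\Theta=\Bigl\{\,\sum_{i=1}^tq^{m_i}[k_i]_q-L\ :\ 0\le k_i\le n_i\Bigr\}.
\]
We take this as the definition of $\Theta$ and derive the bound directly.

\begin{proposition}
Let $p$ be a real polynomial of degree less than $d$, and let $\lambda$ be its
minimum on $\Theta\setminus\{\delta\}$. If $p(\delta)>\lambda$, then
\[
A_q(\bfn,\bfm,d)\le|V|\,\frac{p(M)_{0,0}-\lambda}{p(\delta)-\lambda}.
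\]
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of a code $\mC$ whose distinct elements are at
distance at least $d$, and suppose that $f_J\ne0$. Let $U_i$ be the span of all
$\ell$ with $(i,\ell)\in J$. The function $f_J$ is invariant under translation
by $\sum_{j\in J}W_j$, and this sum contains $W_{(i,\ell)}$ for every
one-dimensional $\ell\le U_i$. For such $\ell$ we get
$P_{(i,\ell)}f_J=f_J\ne0$, which forces $(i,\ell)\in J$. Hence
$w(J)=\sum_iq^{m_i}[\dim U_i]_q$. It follows that $w(J)-L\in\Theta$, and this
value is $\delta$ only for $J=\Lambda$.

By the triangle inequality, $p(M)_{X,Y}=0$ whenever $\srk(X-Y)\ge d$. By
translation invariance, $p(M)$ has constant diagonal. Lemma~\ref{lem:split} now
gives
\begin{align*}
|\mC|\bigl(p(M)_{0,0}-\lambda\bigr)&=\langle f,\,p(M)f-\lambda f\rangle\\
&=\sum_J\bigl(p(w(J)-L)-\lambda\bigr)\|f_J\|^2
\ge\bigl(p(\delta)-\lambda\bigr)\frac{|\mC|^2}{|V|}.\qedhere
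\end{align*}
\end{proof}

\section{Applications to MSRD Codes}\label{sec:msrd}

Let $\bfn=(n,1,\dots,1)$ and $\bfm=(m,1,\dots,1)$. A code of minimum distance
$3$ is called \textbf{MSRD} if it attains the Singleton bound
of~\cite[Theorem~III.2]{BGR}. For these parameters, this means that its size is
$q^{t-2}$ if $n=1$, and $q^{m(n-2)+t-1}$ if $n\ge2$. The next statement is
deduced in~\cite{AKR} from the eigenvalue bound, by solving a quadratic
inequality in $t$ and maximizing over $\eps$. The Sphere-Packing bound already
implies it.

\begin{theorem}[see {\cite[Theorem 32]{AKR}}]
If $V$ contains an MSRD code of minimum distance $3$, linear or not, then
\[
t\le
\begin{cases}
q^m+1&\text{if }n=1,\\[1mm]
\dfrac{q^{2m}-q^{m+1}-q^m+2q-1}{q-1}&\text{if }n=2,\\[3mm]
\dfrac{q^{2m+1}-q^{2m}-q^{m+n}+q^m+q^n+q^2-3q+1}{(q-1)^2}&\text{if }n>2.
\end{cases}
\]
\end{theorem}

\begin{proof}
For such a code $\mC$, the Sphere-Packing bound reads
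\[
1+[n]_q(q^m-1)+(t-1)(q-1)\le\frac{|V|}{|\mC|}.
\]
If $n=1$, the right-hand side is $q^{m+1}$, and we get $t-1\le q^m$. If $n\ge2$,
it is $q^{2m}$, and we get
\[
t\le1+\frac{q^{2m}-1}{q-1}-\frac{(q^n-1)(q^m-1)}{(q-1)^2}.
\]
Over a common denominator this is the third expression in the statement. For
$n=2$ it reduces to the second.
\end{proof}

\end{document}
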